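\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tl}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\flt}{\mathrm{flat}}
\newcommand{\fla}{\stackrel{\mathrm{flat}}{\rightarrow}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Curl}{Curl}

\title[A short proof for discrete edge dislocations]{A short proof of the
$\Gamma$-convergence theorem for edge dislocations in the triangular lattice}
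\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alicandro, De Luca, Lazzaroni, Palombaro and Ponsiglione proved compactness and
$\Gamma$-convergence, in the regime $\ep^2|\log\ep|$, for the energy of edge
dislocations in a triangular lattice of linearized springs with spacing $\ep$.

We give a short, self-contained proof of their theorem. Compactness and the sharp
lower bound follow from a single estimate, obtained by distributing the energy over
length scales with Plancherel's theorem and selecting one scale by counting. The
proof needs no Korn inequality, no lower bound on annuli, no cell problem, and no
previous $\Gamma$-convergence result.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In a planar crystal, an edge dislocation is a point defect around which the elastic
strain has a nonzero circulation, its \emph{Burgers vector} \cite{HL}. The strain of
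an isolated dislocation decays like the inverse of the distance. Hence all length
scales between the lattice spacing $\ep$ and the size of the body store the same
amount of energy, and the total is of order $\ep^2|\log\ep|$.

Alicandro, De Luca, Lazzaroni, Palombaro and Ponsiglione \cite{ADLPP} studied this
regime for a model on the triangular lattice $\ep\Tl$, set in the formalism of Ariza
and Ortiz \cite{AO}. A displacement $u$ and a lattice-valued slip $\sigma$ have energy
\[
F_\ep(u,\sigma)=\frac1{2\ep^2}\sum_{|i-j|=\ep}
\big[(u(j)-u(i)-\sigma(i,j))\cdot(j-i)\big]^2 ,
\]
and dislocations sit in the triangles around which $\sigma$ has nonzero circulation.
Assuming only that two such triangles never touch, and that none touches the boundary,
they showed that the rescaled dislocation measures are compact in the flat norm, and
they computed the $\Gamma$-limit (Theorem \ref{mainthm} below). The difficulty is that
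the energy bound allows a number of dislocations of order $|\log\ep|$, which may form
clusters at all scales, while only the symmetric part of the strain is controlled.

The proof in \cite{ADLPP}, the only one we know of, transfers this difficulty to the
theorem of De Luca, Garroni and Ponsiglione \cite{DGP} on the core radius model. That
theorem rests on the ball construction of Jerrard and Sandier \cite{Je,Sa}, which has
to be redesigned because Korn's constant blows up on thin annuli, and on the asymptotic
analysis of a cell problem by Garroni, Leoni and Ponsiglione \cite{GLP}. Related results
either refine the ball construction further \cite{Gi}, or assume that the dislocations
are well separated \cite{GLP,ADPP}.

Here we prove the whole theorem directly. We test the symmetric strain against the
stress whose Airy potential is a radial bump of radius $r$, and call $G(r)$ the squared
$L^2$ norm of the result as a function of the center of the bump. The lower bound then
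comes from three facts.
\begin{itemize}
\item By Plancherel's theorem, the elastic energy bounds $\int_0^\infty G(r)\,\ud r/r$,
with the sharp constant.
\item $G(r)$ bounds the sum of $|b|^2$ over the Burgers vectors $b$ of the dislocations
that are isolated at scale $r$. This remains true, up to a small error, after any
change of the dislocation measure of flat norm much smaller than $r$. Small clusters
can therefore be collapsed to points without modifying the strain.
\item If clusters are collapsed scale after scale, then at all but a vanishing
fraction of the scales every remaining dislocation is isolated.
\end{itemize}
One such scale, at which $G$ does not exceed its average, gives both compactness and
the $\Gamma$-liminf inequality. No regularity of the domain is needed.

Several ingredients come from elsewhere. The duality between incompatible strains and
Airy potentials is classical; see \cite{HL}, and \cite{CDM} for a variational
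treatment. Lemma \ref{lm:scales} is the computation behind Calder\'on's reproducing
formula \cite{Ca}, and Fourier methods were applied to lattice dislocations in
\cite{AO,GT}. Conti, Garroni and M\"uller \cite{CGM} split a logarithmic energy into
scales, and then select good scales, in a phase field model for dislocation lines.
Merging nearby defects and looking for steps without mergers is the combinatorial part
of the ball construction, in particular of its versions in \cite{DGP,Gi}; it is the only
part we keep. To bound the number of dislocations we use, with Burgers vectors as a
source term, the ``wagon wheel'' compatibility condition for trusses \cite{CKP,TCK}. The
interpolation in Lemma \ref{lm:interp} is Whitney's \cite{Wh}. For the upper bound we
sample the classical Volterra displacement on the lattice, as is done in \cite{ADLPP}.

\bigskip
\paragraph{\bf Notation.}
For $v,v'\in\R^2$ we write $v^\perp:=(-v_2,v_1)$ and $v\wedge v':=v^\perp\cdot v'$.
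Matrices carry the Frobenius norm, $\beta^\sym$ is the symmetric part of $\beta$, and
$(\Curl\beta)_l:=\partial_1\beta_{l2}-\partial_2\beta_{l1}$. The open disc with center
$x$ and radius $r$ is $B_r(x)$. For a measure $m$ we write $m(x):=m(\{x\})$, and we call
$x$ an \emph{atom} of $m$ if $m(x)\ne0$. Throughout, $\ep>0$ is small,
\[
L:=|\log\ep| ,
\]
and $C$ is a constant independent of $\ep$ whose value may vary.

\section{The model and the main result}

We first recall the setting of \cite{ADLPP}.

\medskip
\paragraph{\bf The lattice.}
Let $a_h:=(\cos\frac{h\pi}3,\sin\frac{h\pi}3)$ for $h\in\Z$, and let
$\Tl:=\Z a_0+\Z a_1$. Let $\T_\ep$ be the family of closed equilateral triangles of side
$\ep$ with vertices in $\ep\Tl$, and let $x_T$ be the barycenter of $T\in\T_\ep$. Fix a
bounded open set $\Omega\subset\R^2$ (in \cite{ADLPP} it is also assumed to be
Lipschitz). We denote by $\T_\ep(\Omega)$ the family of triangles of $\T_\ep$ contained
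in $\Omega$ and by $\Omega_\ep$ their union. The nodes and the oriented bonds are
\[
\Omega^0_\ep:=\Omega_\ep\cap\ep\Tl,\qquad
\Omega^1_\ep:=\{(i,j)\in\Omega_\ep^0\times\Omega_\ep^0:\ |i-j|=\ep\}.
\]

\medskip
\paragraph{\bf Displacements, slips and dislocations.}
A \emph{displacement} is a map $u:\Omega_\ep^0\to\R^2$, and we set
$\ud u(i,j):=u(j)-u(i)$. A \emph{slip} is a map $\sigma:\Omega^1_\ep\to\ep\Tl$ with
$\sigma(i,j)=-\sigma(j,i)$. If $V$ is defined on bonds and $T$ has vertices $i,j,k$ in
counterclockwise order, we put $\ud V(T):=V(i,j)+V(j,k)+V(k,i)$. The dislocation measure
of $\sigma$ is
\[
\mu[\sigma]:=-\sum_{T\in\T_\ep(\Omega)}\ud\sigma(T)\,\delta_{x_T}.
\]
The class $X_\ep(\Omega)$ consists of the measures
$\mu=\sum_{T\in\T_\ep(\Omega)}\mu(x_T)\delta_{x_T}$ with weights in $\ep\Tl$ that are
\emph{mildly separated}:
\begin{equation}\label{MS}\tag{MS}
\begin{gathered}
\text{if $\mu(x_T)\neq0$, then $\partial T\cap\partial\Omega_\ep=\emptyset$, and}\\
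\text{$\mu(x_{T'})=0$ for all $T'\in\T_\ep(\Omega)\setminus\{T\}$ with
$\partial T'\cap\partial T\ne\emptyset$.}
\end{gathered}
\end{equation}
The class $X(\Omega)$ consists of the finite sums $\sum_{k=1}^Kb^k\delta_{x^k}$ with
$b^k\in\Tl$ and distinct points $x^k\in\Omega$. We write $\fla$ for convergence in the
flat norm
\[
\|\mu\|_\flt:=\sup\Big\{\Big|\int_\Omega\phi\,\ud\mu\Big|:\
\phi\in C^{0,1}_{\mathrm c}(\Omega),\ \|\phi\|_{C^{0,1}}\le1\Big\},
\]
where $\|\phi\|_{C^{0,1}}:=\sup|\phi|+\sup_{x\ne y}|\phi(x)-\phi(y)|/|x-y|$.

\medskip
\paragraph{\bf The energy and its limit.}
For a displacement $u$, a slip $\sigma$ and $\mu\in X_\ep(\Omega)$, let
\[
F_\ep(u,\sigma):=\frac1{2\ep^2}\sum_{(i,j)\in\Omega^1_\ep}
\big[(\ud u(i,j)-\sigma(i,j))\cdot(j-i)\big]^2,\qquad
\F_\ep(\mu):=\inf_{(u,\sigma):\ \mu[\sigma]=\mu}F_\ep(u,\sigma).
\]
The self-energy of $b\in\Tl$ is
\[
\ffi(b):=\frac1{3\pi}\min\big\{|z_0|+|z_1|+|z_2|:\ z_h\in\Z,\
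b=z_0a_0+z_1a_1+z_2a_2\big\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{ADLPP}}]\label{mainthm}
As $\ep\to0$, the following statements hold.
\begin{itemize}
\item[(i)] (Compactness) If $\mu_\ep\in X_\ep(\Omega)$ and
$\F_\ep(\mu_\ep)\le C\ep^2|\log\ep|$, then a subsequence of $\mu_\ep/\ep$ converges in
the flat norm to an element of $X(\Omega)$.
\item[(ii)] ($\Gamma$-liminf inequality) If $\mu_\ep\in X_\ep(\Omega)$ and
$\mu_\ep/\ep\fla\mu=\sum_{k=1}^Kb^k\delta_{x^k}\in X(\Omega)$, then
\[
\liminf_{\ep\to0}\frac{\F_\ep(\mu_\ep)}{\ep^2|\log\ep|}\ge
\frac{\sqrt3}2\sum_{k=1}^K\ffi(b^k).
\]
\item[(iii)] ($\Gamma$-limsup inequality) Given
$\mu=\sum_{k=1}^Kb^k\delta_{x^k}\in X(\Omega)$, there are $\mu_\ep\in X_\ep(\Omega)$ with
$\mu_\ep/\ep\fla\mu$ and
\[
\limsup_{\ep\to0}\frac{\F_\ep(\mu_\ep)}{\ep^2|\log\ep|}\le
\frac{\sqrt3}2\sum_{k=1}^K\ffi(b^k).
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rm:elem}
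We shall use three elementary facts.

(a) A function $\phi$ admissible in the flat norm, extended by zero, is $1$-Lipschitz on
$\R^2$, because a segment leaving $\Omega$ contains a point of $\Omega$ where $\phi=0$.
Thus moving an atom of weight $b$ by a distance $d$, or deleting it when it lies within
distance $d$ of $\partial\Omega$, changes a measure by at most $|b|d$ in the flat norm.

(b) Nonzero vectors of $\Tl$ have length at least $1$. Thus $m\in X(\Omega)$ has at most
$|m|(\Omega)$ atoms, and $|m|(\Omega)\le\sum_x|m(x)|^2$.

(c) The number $3\pi\ffi(b)$ is the least number of unit vectors of $\Tl$ with sum $b$.
In particular $\ffi$ is subadditive. Writing $b=pa_h+qa_{h+1}$ with a suitable $h$ and
integers $p,q\ge0$, we also get $3\pi\ffi(b)\le p+q\le p^2+pq+q^2=|b|^2$.
\end{remark}

\section{The continuum estimate}

For a symmetric matrix $e$, a smooth function $\zeta$ and $m\in X(\Omega)$, we set
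\[
W(e):=\frac12|\tr e|^2+|e|^2,\qquad
A\zeta:=\begin{pmatrix}\partial_{22}\zeta&-\partial_{12}\zeta\\
-\partial_{12}\zeta&\partial_{11}\zeta\end{pmatrix},\qquad
[m,\zeta]:=\sum_xm(x)\wedge\nabla\zeta(x).
\]
Here $W$ is the isotropic energy density with both Lam\'e constants equal to $1$, and
$A\zeta$ is the stress with Airy potential $\zeta$. If $\beta$ and $\Curl\beta$ are
integrable on an open set and $\zeta$ has compact support in that set, an integration by
parts and the symmetry of $A\zeta$ give
\begin{equation}\label{parts}
\int\beta^\sym:A\zeta\,\ud x=\int\Curl\beta\wedge\nabla\zeta\,\ud x .
\end{equation}
An approximate form of this identity is the only link between strain and dislocations
that we need.

\begin{proposition}\label{prop}
Fix $C_0>0$. Let $m\in X(\Omega)$ and $e\in L^2(\R^2;\R^{2\times2}_\sym)$ satisfy
\begin{gather}
|m|(\Omega)+\int_{\R^2}W(e)\,\ud x\le C_0L,\label{H1}\\
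\Big|\int_{\R^2}e:A\zeta\,\ud x-[m,\zeta]\Big|\le C_0\,\ep L\,\|\nabla^2\zeta\|_\infty
\label{H2}
\end{gather}
for all smooth $\zeta$ supported in $\{x\in\Omega:\dist(x,\partial\Omega)>\ep\}$. If
$\ep$ is small enough, there is $\tilde m\in X(\Omega)$ such that
\[
\|m-\tilde m\|_\flt\le\frac CL,\qquad
\frac1{3\pi}\sum_x|\tilde m(x)|^2\le\frac1L\int_{\R^2}W(e)\,\ud x+o(1).
\]
The threshold for $\ep$, the constant $C$ and the rate of $o(1)$ as $\ep\to0$ depend only
on $C_0$.
\end{proposition}

Fix once and for all a real radial function $\rho\in C^\infty_{\mathrm c}(B_1(0))$ with
$\int|\nabla\rho|^2\,\ud x=2$. By radial symmetry,
\begin{equation}\label{norm}
\int_{\R^2}(b\wedge\nabla\rho)^2\,\ud x=|b|^2\qquad\text{for all }b\in\R^2 .
\end{equation}
For $r>0$ and $y\in\R^2$ define
\[
\zeta_{r,y}(x):=\rho\Big(\frac{x-y}r\Big),\qquad
g_r(y):=\int_{\R^2}e:A\zeta_{r,y}\,\ud x,\qquad
G(r):=\int_{\R^2}g_r(y)^2\,\ud y .
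\]
We bound $G$ first from above and then from below.

\begin{lemma}\label{lm:scales}
We have $\displaystyle\int_0^\infty G(r)\,\frac{\ud r}r\le3\pi\int_{\R^2}W(e)\,\ud x$.
\end{lemma}

\begin{proof}
Let $\hat f(\xi):=\int f(x)\exp(-\mathrm i\,x\cdot\xi)\,\ud x$ and
$\tau:=\xi^\perp/|\xi|$. Since $g_r$ is a convolution,
\[
\hat g_r(\xi)=-|r\xi|^2\hat\rho(r\xi)\,p(\xi),\qquad\text{where }
p(\xi):=\tau\cdot\hat e(\xi)\tau .
\]
As $\hat\rho$ is radial, for every $\xi\ne0$ we have
\[
\int_0^\infty|r\xi|^4|\hat\rho(r\xi)|^2\,\frac{\ud r}r
=\frac1{2\pi}\int_{\R^2}|\eta|^2|\hat\rho(\eta)|^2\,\ud\eta
=2\pi\int_{\R^2}|\nabla\rho|^2\,\ud x=4\pi .
\]
Moreover, with $q:=\tau^\perp\cdot\hat e\,\tau^\perp$,
\[
W(\hat e)\ge\frac12|p+q|^2+|p|^2+|q|^2
=\frac43|p|^2+\frac32\Big|q+\frac p3\Big|^2\ge\frac43|p|^2 .
\]
By the theorems of Plancherel and Tonelli,
\[
\int_0^\infty G(r)\,\frac{\ud r}r=\frac{4\pi}{(2\pi)^2}\int_{\R^2}|p|^2\,\ud\xi
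\le\frac{3\pi}{(2\pi)^2}\int_{\R^2}W(\hat e)\,\ud\xi=3\pi\int_{\R^2}W(e)\,\ud x .\qedhere
\]
\end{proof}

An atom $x$ of $m'\in X(\Omega)$ is called \emph{$r$-isolated} if $B_{3r}(x)$ is
contained in $\Omega$ and contains no other atom of $m'$.

\begin{lemma}\label{lm:isol}
Assume \eqref{H2}. For every $m'\in X(\Omega)$ and every $r\in[\ep,1]$,
\[
G(r)\ge\Big(1-C\,\frac{\ep L+\|m-m'\|_\flt}r\Big)\sum_{x\ r\text{-isolated}}|m'(x)|^2 ,
\]
where the sum runs over the $r$-isolated atoms of $m'$ and $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Set $\kappa:=(\ep L+\|m-m'\|_\flt)/r$. Let $x$ be an $r$-isolated atom of $m'$, with
weight $b$, and let $y\in B_r(x)$. The function $\zeta_{r,y}$ is supported in
$B_{2r}(x)$. Hence it is admissible in \eqref{H2}, and
$[m',\zeta_{r,y}]=b\wedge\nabla\zeta_{r,y}(x)$. Its first derivatives have $C^{0,1}$ norm
at most $C/r^2$, so \eqref{H2} and the definition of the flat norm give
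\[
\Big|g_r(y)-\frac1r\,b\wedge\nabla\rho\Big(\frac{x-y}r\Big)\Big|
\le\big|g_r(y)-[m,\zeta_{r,y}]\big|+\big|[m-m',\zeta_{r,y}]\big|\le\frac{C\kappa}r .
\]
Taking $L^2$ norms in $y\in B_r(x)$, and using \eqref{norm} and $|b|\ge1$, we find
\[
\|g_r\|_{L^2(B_r(x))}\ge|b|-C\kappa\ge(1-C\kappa)|b| .
\]
Therefore $\int_{B_r(x)}g_r^2\,\ud y\ge(1-2C\kappa)|b|^2$. The discs $B_r(x)$ around
different $r$-isolated atoms are disjoint, so these inequalities can be added.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Step 1: the scales.} Let $\Lambda:=L^3$ and $n:=\lfloor L/\log\Lambda\rfloor-1$. By
Lemma \ref{lm:scales},
\[
\int_{\Lambda\ep}^{\Lambda^2\ep}\sum_{k\ge0}G(\Lambda^kr)\,\frac{\ud r}r
=\int_{\Lambda\ep}^\infty G(r)\,\frac{\ud r}r\le3\pi\int_{\R^2}W(e)\,\ud x .
\]
So we can choose $r_0\in[\Lambda\ep,\Lambda^2\ep]$ such that the radii
$r_k:=\Lambda^kr_0$ satisfy
\begin{equation}\label{sumG}
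\sum_{k=0}^{n-1}G(r_k)\le\frac{3\pi}{\log\Lambda}\int_{\R^2}W(e)\,\ud x .
\end{equation}
Note that $L^3\ep\le r_k\le\Lambda^{n+1}\ep\le1$ for $0\le k<n$.

\smallskip
\emph{Step 2: collapsing clusters.} Put $m_0:=m$, and obtain $m_{k+1}\in X(\Omega)$ from
$m_k$ as follows. Join two atoms of $m_k$ when their distance is less than $3r_k$. In each
connected component of this graph, move all the atoms onto one of them and add their
weights. Then delete every atom $x$ with $B_{3r_k}(x)\not\subset\Omega$.

Let $N_k$ be the number of atoms of $m_k$. Neither $N_k$ nor $|m_k|(\Omega)$ increases
with $k$, so $N_k\le|m_k|(\Omega)\le C_0L$. Each atom is moved by at most $3r_k(N_k-1)$,
and deletions occur within distance $3r_k$ of $\partial\Omega$. By Remark
\ref{rm:elem}(a),
\[
\|m_{k+1}-m_k\|_\flt\le3r_kN_k\,|m_k|(\Omega)\le CL^2r_k .
\]
Summing the geometric series, we get
\begin{equation}\label{close}
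\|m-m_k\|_\flt\le CL^2\,\frac{r_k}\Lambda=C\,\frac{r_k}L .
\end{equation}
Lemma \ref{lm:isol}, applied with $m'=m_k$ and $r=r_k$, now yields
\begin{equation}\label{lowG}
G(r_k)\ge\Big(1-\frac CL\Big)\sum_{x\ r_k\text{-isolated}}|m_k(x)|^2
\qquad\text{for }0\le k<n .
\end{equation}

\smallskip
\emph{Step 3: counting.} Let $I_k$ be the number of $r_k$-isolated atoms of $m_k$. By
\eqref{lowG}, $I_k\le2G(r_k)$ for $k<n$ and $\ep$ small. An atom of $m_{k+1}$ either is
an $r_k$-isolated atom of $m_k$, or comes from a component with at least two atoms, none
of which is $r_k$-isolated. Hence
\begin{equation}\label{halve}
N_{k+1}\le I_k+\frac{N_k-I_k}2=\frac{N_k+I_k}2 .
\end{equation}
Summing over $k<n$, and using \eqref{sumG} and \eqref{H1}, we obtain
\begin{equation}\label{sumN}
\sum_{k=0}^{n-1}N_k\le2N_0+\sum_{k=0}^{n-1}I_k\le CL .
\end{equation}
Call $k\in\{0,\dots,n-1\}$ \emph{bad} if $I_k<N_k$, and let $D$ be the number of bad
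indices. The sequence $N_k$ is nonincreasing, and by \eqref{halve} we have $N_{k+1}<N_k$
whenever $k$ is bad. So the numbers $N_k$ with $k$ bad are distinct positive integers,
and \eqref{sumN} gives $1+2+\dots+D\le CL$. Thus $D\le C\sqrt L$. Since
$\log\Lambda=3\log L$, it follows that
\[
(n-D)\log\Lambda=(1+o(1))\,L .
\]
By \eqref{sumG}, one of the $n-D$ indices that are not bad satisfies
\[
G(r_k)\le\frac{3\pi}{(n-D)\log\Lambda}\int_{\R^2}W(e)\,\ud x
=\frac{3\pi+o(1)}L\int_{\R^2}W(e)\,\ud x .
\]
For this $k$, the sum in \eqref{lowG} runs over all the atoms of $m_k$. In view of
\eqref{close} and \eqref{H1}, the measure $\tilde m:=m_k$ has the required properties.
\end{proof}

\section{Proof of the main result}

We first check that the lattice model satisfies the assumptions of Proposition
\ref{prop}, and then prove Theorem \ref{mainthm}.

\subsection{Preliminary results}

Given a displacement $u$ and a slip $\sigma$, we use the rescaled quantities
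\[
w:=\frac{\ud u-\sigma}\ep,\qquad s(i,j):=w(i,j)\cdot\frac{j-i}\ep,\qquad
b_T:=\ud w(T)\in\Tl .
\]
The elongation $s(i,j)$ does not depend on the orientation of the bond. We have
\begin{equation}\label{resc}
m:=\frac{\mu[\sigma]}\ep=\sum_{T\in\T_\ep(\Omega)}b_T\,\delta_{x_T},\qquad
E:=\frac{F_\ep(u,\sigma)}{\ep^2}=\sum_{\text{bonds}}s^2 ,
\end{equation}
where each unoriented bond is counted once. The lattice is related to $W$ by the identity
\begin{equation}\label{three}
\sum_{h=0}^2(a_h\cdot e\,a_h)^2=\frac34W(e)\qquad\text{for }e\in\R^{2\times2}_\sym .
\end{equation}
To check it, note that the three numbers $a_h\cdot e\,a_h$ are $e_{11}$ and
$\frac14(e_{11}+3e_{22})\pm\frac{\sqrt3}2e_{12}$.

\begin{lemma}\label{lm:mass}
If $\mu[\sigma]\in X_\ep(\Omega)$, then $|m|(\Omega)\le\sum_T|b_T|^2\le32E$.
\end{lemma}

\begin{proof}
Let $b_T\neq0$, let $p$ be a vertex of $T$, and set $p_h:=p+\ep a_h$. By \eqref{MS}, $p$
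is an interior point of $\Omega_\ep$. So the six triangles $T_h$ with vertices
$p,p_h,p_{h+1}$ belong to $\T_\ep(\Omega)$, and
\[
b_{T_h}=w(p,p_h)+w(p_h,p_{h+1})-w(p,p_{h+1}).
\]
Take the scalar product with $a_{h+1}-a_h$ and sum over $h$ modulo $6$. The vector
multiplying $w(p,p_h)$ is $a_{h+1}-2a_h+a_{h-1}=-a_h$, so that
\[
\sum_{h=0}^5b_{T_h}\cdot(a_{h+1}-a_h)=\sum_{h=0}^5\big(s(p_h,p_{h+1})-s(p,p_h)\big).
\]
By \eqref{MS} again, the left-hand side reduces to $b_T\cdot\tau$, where $\tau$ is a unit
vector along the side of $T$ opposite to $p$. Hence $(b_T\cdot\tau)^2$ is at most $12$
times the sum of $s^2$ over the twelve bonds of the hexagon centered at $p$.

Now sum over the three vertices of $T$, which turns $(b_T\cdot\tau)^2$ into
$\frac32|b_T|^2$, and then over all $T$ with $b_T\ne0$. No vertex occurs twice, and each
bond lies in at most four hexagons. Therefore $\frac32\sum_T|b_T|^2\le48E$. The first
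inequality in the statement is Remark \ref{rm:elem}(b).
\end{proof}

\begin{lemma}\label{lm:interp}
There is $e\in L^2(\R^2;\R^{2\times2}_\sym)$ such that
$\frac{\sqrt3}2\int_{\R^2}W(e)\,\ud x\le E$ and
\[
\Big|\int_{\R^2}e:A\zeta\,\ud x-[m,\zeta]\Big|\le C\ep\,|m|(\Omega)\,\|\nabla^2\zeta\|_\infty
\]
for all smooth $\zeta$ supported in $\{x\in\Omega:\dist(x,\partial\Omega)>\ep\}$. The
constant $C$ is universal.
\end{lemma}

\begin{proof}
By \eqref{three}, the map $e\mapsto(a_h\cdot e\,a_h)_{h=0,1,2}$ is an isomorphism from
$\R^{2\times2}_\sym$ onto $\R^3$. On each $T\in\T_\ep(\Omega)$ we can thus define $e$ as
the constant symmetric matrix with
\[
\tau\cdot e\,\tau=\frac{s(i,j)}\ep\qquad\text{for each side $[i,j]$ of $T$, where }
\tau:=\frac{j-i}\ep .
\]
Set $e:=0$ outside $\Omega_\ep$. Since $|T|=\frac{\sqrt3}4\ep^2$, identity \eqref{three}
gives $\frac{\sqrt3}2\int_TW(e)\,\ud x=\frac12\sum_{\text{sides of }T}s^2$. Summing over
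$T$ proves the energy bound.

For the second bound we compare $e$ with Whitney's interpolation of $w$. As $(i,j)$ runs
over the counterclockwise sides of $T$, the three vectors $w(i,j)-\frac13b_T$ add up to
zero. So they are equal to $M_T(j-i)$ for a single matrix $M_T$. Define
\[
\beta(x):=M_T+\frac{b_T\otimes(x-x_T)^\perp}{2|T|}\qquad\text{for }x\in T .
\]
On a counterclockwise side $[i,j]$ we have $(x-x_T)\wedge(j-i)=\frac23|T|$, whence
\begin{equation}\label{trace}
\beta(x)(j-i)=w(i,j)\qquad\text{for }x\in[i,j].
\end{equation}
Thus the tangential traces of $\beta$ agree across the bonds. Consequently, in the
interior of $\Omega_\ep$, the distribution $\Curl\beta$ is the function equal to
$b_T/|T|$ on each $T$. This interior contains the support of $\zeta$, so \eqref{parts}
gives
\[
\Big|\int_{\Omega_\ep}\beta^\sym:A\zeta\,\ud x-[m,\zeta]\Big|
=\Big|\sum_T\frac{b_T}{|T|}\wedge\int_T\big(\nabla\zeta-\nabla\zeta(x_T)\big)\,\ud x\Big|
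\le\ep\,|m|(\Omega)\,\|\nabla^2\zeta\|_\infty .
\]
It remains to replace $\beta^\sym$ by $e$. By \eqref{trace}, the function
$\tau\cdot(\beta^\sym-e)\tau$ vanishes on the side of $T$ with direction $\tau$, and its
oscillation on $T$ is at most $C|b_T|/\ep$. By \eqref{three}, it follows that
$|\beta^\sym-e|\le C|b_T|/\ep$ on $T$. Hence
$\|\beta^\sym-e\|_{L^1(\Omega_\ep)}\le C\ep|m|(\Omega)$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

Compactness and the lower bound are proved together.

\begin{proof}[Proof of Theorem \ref{mainthm}(i) and (ii)]
In case (ii) we may assume that the lower limit is finite and, passing to a subsequence,
that it is a limit. So in both cases $\F_\ep(\mu_\ep)\le C\ep^2L$. Choose
$(u_\ep,\sigma_\ep)$ with $\mu[\sigma_\ep]=\mu_\ep$ and
$F_\ep(u_\ep,\sigma_\ep)\le\F_\ep(\mu_\ep)+\ep^2$. By Lemmas \ref{lm:mass} and
\ref{lm:interp}, Proposition \ref{prop} applies to $m=\mu_\ep/\ep$ with $C_0$ independent
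of $\ep$. It provides $\tilde m_\ep\in X(\Omega)$ such that
\begin{equation}\label{key}
\Big\|\frac{\mu_\ep}\ep-\tilde m_\ep\Big\|_\flt\to0,\qquad
\frac{\sqrt3}2\sum_x\frac{|\tilde m_\ep(x)|^2}{3\pi}\le
\frac{\F_\ep(\mu_\ep)}{\ep^2L}+o(1).
\end{equation}
In particular, $\tilde m_\ep$ has a bounded number of atoms, with weights in a fixed
finite subset of $\Tl$. Along a subsequence,
\[
\tilde m_\ep=\sum_{l=1}^Jc^l\delta_{y^l_\ep},\qquad y^l_\ep\to y^l\in\overline\Omega,
\]
with $J$ and $c^l\in\Tl$ independent of $\ep$. By Remark \ref{rm:elem}(a) and
\eqref{key},
\[
\frac{\mu_\ep}\ep\fla\sum_{l:\ y^l\in\Omega}c^l\delta_{y^l}\in X(\Omega),
\]
which proves (i). In case (ii) this limit must be $\mu$, so that
$b^k=\sum_{l:\,y^l=x^k}c^l$. By Remark \ref{rm:elem}(c),
\[
\sum_{k=1}^K\ffi(b^k)\le\sum_{l=1}^J\ffi(c^l)\le\sum_{l=1}^J\frac{|c^l|^2}{3\pi},
\]
and (ii) follows from \eqref{key}.
\end{proof}

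\begin{proof}[Proof of Theorem \ref{mainthm}(iii)]
\emph{Step 1: one dislocation.} Let $c\in\Tl$ be a unit vector. For $x\ne0$, let
$\theta\in[0,2\pi)$ be the angle from $c$ to $x$. The Volterra displacement \cite{HL} is
\[
U_c(x):=\frac\theta{2\pi}\,c+\frac1{6\pi}\Big(\sin2\theta\;c-(\log|x|+\cos2\theta)\,c^\perp\Big).
\]
Its gradient off the half-line $\{\theta=0\}$ extends to a smooth field $\beta_c$ on
$\R^2\setminus\{0\}$, homogeneous of degree $-1$. Only the term $\frac\theta{2\pi}c$ jumps
across the half-line. Hence the integral of $\beta_c$ along a segment avoiding $0$ differs
from the increment of $U_c$ by an element of $\Z c$. Likewise, its integral along a closed
curve is $c$ times the winding number about $0$. Differentiating, we find in the basis
$(c,c^\perp)$
\[
6\pi|x|\,\beta_c^\sym=-\sin\theta\begin{pmatrix}1&0\\0&1\end{pmatrix}
+2\cos\theta\begin{pmatrix}-\sin2\theta&\cos2\theta\\ \cos2\theta&\sin2\theta\end{pmatrix}.
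\]
Therefore
\begin{equation}\label{self}
W(\beta_c^\sym)=\frac{\sin^2\theta+2\cos^2\theta}{9\pi^2|x|^2},\qquad
\int_{\{\ep\le|x|\le1\}}W(\beta_c^\sym)\,\ud x=\frac L{3\pi}.
\end{equation}

\smallskip
\emph{Step 2: the recovery sequence.} We may assume $\mu\ne0$. By Remark
\ref{rm:elem}(c) we can write $\mu=\sum_{l=1}^Jc^l\delta_{y^l}$, with unit vectors
$c^l\in\Tl$, possibly repeated points $y^l\in\Omega$, and $J=3\pi\sum_k\ffi(b^k)$. Let
$y^l_\ep$ be a barycenter nearest to $y^l+\frac lLa_0$. For small $\ep$, these points are
at mutual distance at least $\frac1{2L}$ and lie in a fixed compact subset of $\Omega$.
Thus
\[
\mu_\ep:=\ep\sum_{l=1}^Jc^l\delta_{y^l_\ep}\in X_\ep(\Omega),\qquad
\frac{\mu_\ep}\ep\fla\mu .
\]
Let $\beta:=\sum_l\beta_{c^l}(\cdot-y^l_\ep)$. On all the nodes and bonds of $\ep\Tl$,
define
\[
u(i):=\ep\sum_{l=1}^JU_{c^l}(i-y^l_\ep),\qquad
\sigma(i,j):=\ud u(i,j)-\ep\int_0^1\beta(i+t(j-i))(j-i)\,\ud t .
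\]
By Step 1, $\sigma$ takes values in $\ep\Tl$, and its restriction to $\Omega^1_\ep$ is a
slip with $\mu[\sigma]=\mu_\ep$. So $\F_\ep(\mu_\ep)\le\ep^2E$, with $E$ as in
\eqref{resc}. By construction, $s(i,j)/\ep$ is the mean of $\tau\cdot\beta\tau$ on
$[i,j]$, where $\tau=(j-i)/\ep$.

\smallskip
\emph{Step 3: the energy.} Let $d(x):=\min_l|x-y^l_\ep|$, so that $|\beta|\le C/d$ and
$|\nabla\beta|\le C/d^2$. On every bond we have $d\ge\ep/(2\sqrt3)$, and hence $|s|\le C$.
This controls the sides of the boundedly many triangles that meet $\{d<\ep\}$. On any
other triangle $T$, the function $d$ varies by a factor at most $2$. For each side of $T$
and each $x\in T$ we then have
\[
\frac{s(i,j)^2}{\ep^2}\le\big(\tau\cdot\beta(x)\tau\big)^2+\frac{C\ep}{d(x)^3}.
\]
Adding over the three sides, using \eqref{three}, and integrating over $T$, we get
\[
\frac12\sum_{\text{sides of }T}s^2\le\frac{\sqrt3}2\int_TW(\beta^\sym)\,\ud x
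+C\ep\int_T\frac{\ud x}{d^3}.
\]
Sum over the triangles of $\T_\ep$ that have a side in $\Omega^1_\ep$. They lie in a fixed
disc $B$, and each bond of $\Omega_\ep^1$ is a side of exactly two of them. Since
$\int_{\{d\ge\ep\}}d^{-3}\,\ud x\le C/\ep$, we obtain
\[
E\le\frac{\sqrt3}2\int_{B\cap\{d\ge\ep\}}W(\beta^\sym)\,\ud x+C .
\]
The region $\{d\ge\frac1{4L}\}$ contributes at most $C\log L$ to this integral. Where
$|x-y^l_\ep|<\frac1{4L}$, the field $\beta$ differs from $\beta_{c^l}(x-y^l_\ep)$ by at
most $CL$, so that
\[
W(\beta^\sym(x))\le W\big(\beta^\sym_{c^l}(x-y^l_\ep)\big)+\frac{CL}{|x-y^l_\ep|}.
\]
By \eqref{self}, each of these $J$ regions contributes at most $\frac L{3\pi}+C$. In
conclusion,
\[
\frac{\F_\ep(\mu_\ep)}{\ep^2L}\le\frac EL\le\frac{\sqrt3}2\,\frac J{3\pi}+C\,\frac{\log L}L
=\frac{\sqrt3}2\sum_{k=1}^K\ffi(b^k)+o(1).\qedhere
\]
\end{proof}

\section{Comments on separation and on kinematic constraints}

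In the proof of (i) and (ii), condition \eqref{MS} is used only in Lemma \ref{lm:mass}.
These two statements therefore hold for arbitrary dislocation measures satisfying
$|\mu_\ep|(\Omega)\le C\ep|\log\ep|$. Some restriction is necessary:
\cite[Remark 3.5]{ADLPP} gives slips with zero energy for which $\mu[\sigma]/\ep$ is
unbounded in the flat norm.

It is observed in \cite[Section 4]{ADLPP} that Theorem \ref{mainthm} persists under a
linearized volume constraint. The constraint requires that, on each triangle without
dislocations, $\sigma(i,j)=z(j-i)$ for a trace-free matrix $z$. The present proof covers
this variant as well. Restricting the slips can only increase $\F_\ep$, so (i) and (ii)
are unaffected. The slip in the proof of (iii) is a sum of slips $\sigma^l$, one for each
point $y^l_\ep$. Each $\sigma^l$ is parallel to $c^l$. It vanishes on the bonds parallel
to $c^l$, since these do not meet the half-line where $U_{c^l}(\cdot-y^l_\ep)$ jumps. On a
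triangle without dislocations, $\sigma^l$ has zero circulation, and is thus represented by
a multiple of the trace-free matrix $c^l\otimes(c^l)^\perp$.

\end{document}
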